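\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Pseudo-random eigenvectors of the DFT]{On the symmetries behind
pseudo-random eigenvectors of the discrete Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

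\begin{abstract}
Eigenvectors of the discrete Fourier transform on $\F_q$, $q=p^n$, can be
singled out by a group of symmetries acting through the Weil representation.
For a fixed odd prime $p$, and uniformly in $n$, we determine which groups force
their eigenvectors to have a small ambiguity function. The only obstruction is
an orbit with a positive proportion of its points in a Lagrangian subspace.
This follows from a structure theorem for arbitrary signals: the set where an
ambiguity function exceeds $\delta$ is fractionally covered by a number of
Lagrangian subspaces that depends only on $p$ and $\delta$. The proof is
variational. For $p=2$ it gives the dimension-free bound $(2/\delta)^{2/\delta}$,
a qualitative form of a conjecture of King, Gosset, Kothari and Babbush. As an
application, subgroups of order $\exp(C(\log\log q)^2)$ in the torus of the
Fourier transform already suffice, provided they stay away from subfields.
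\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, let $q=p^n$, and put $\psi(z)=e^{2\pi iz/p}$. The
discrete Fourier transform (DFT) acts on $\HH=\C(\F_q)$ by
\begin{equation*}
F[f](y)=\frac{1}{\sqrt q}\sum_{x\in\F_q}\psi(\tr(xy))f(x),
\end{equation*}
where $\tr:\F_q\to\F_p$ is the trace. Since $F^4=I$, its eigenspaces are very
large, and more structure is needed to choose eigenvectors. Gr\"unbaum \cite{G}
used a commuting tridiagonal matrix. Gurevich and Hadani \cite{GH} used a
commuting group, the image of a torus $T_\w\subset SL_2(\F_q)$ under the Weil
representation.

Much of the interest of the second choice comes from the \emph{ambiguity
function}
\begin{equation*}
A_\phi(v)=\ip{\pi(v)\phi,\phi},\qquad v\in V=\F_q\times\F_q,
\end{equation*}
which correlates a unit vector $\phi$ with its time-frequency shifts
$\pi(v)\phi$. We call $\phi$ pseudo-random when $A_\phi$ is small away from the
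origin. Gurevich, Hadani and Sochen \cite{GHS} showed that character vectors of
a maximal torus have this property, apart from degenerate cases, and proposed
them as signals for radar and communication. This raises the question of which
symmetry groups make their eigenvectors pseudo-random, and why.

The question is also studied for quantized cat maps. Over a prime field,
Kurlberg and Rudnick \cite{KR} treated cyclic groups of order somewhat larger
than $\sqrt p$, and Bourgain \cite{B} reached order $p^\varepsilon$. See
\cite{KORS} for higher dimensions. These are sufficient conditions, obtained by
counting solutions of congruences or estimating exponential sums. In the other
direction, Kelmer \cite{K} showed that invariant isotropic subspaces produce
eigenvectors that are not pseudo-random.

The same question arises in quantum information, where $p=2$ and the
$\pi(v)$ are Pauli operators on $n$ qubits. King, Gosset, Kothari and Babbush
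\cite{KGKB} showed that the operators with expectation at least $\delta$ in
absolute value in a given state split into $n^{O(\delta^{-2})}$ commuting
families. They conjectured that a fractional covering needs only
$O(\delta^{-2})$ families, whatever $n$ is. We understand that this particular
exponent has recently been shown to fail. To our knowledge, no bound independent
of $n$ was known.

\subsection{Main results of this paper}

We fix $p$ and regard $V$ as a symplectic space of dimension $2n$ over $\F_p$.
For $0<\delta\le1$ put
\begin{equation}\label{kappa}
\kappa_p(\delta)=\left(\delta^2/2\right)^{20p^2(2/\delta^2)^{p-1}}.
\end{equation}
This number does not depend on $n$.

Our first result concerns an arbitrary unit vector $\phi$
(Theorem \ref{main} and Corollary \ref{cover}):
\begin{quote}
\emph{There is a random Lagrangian subspace of $V$ which contains each point of
$\{v:|A_\phi(v)|\ge\delta\}$ with probability at least $\kappa_p(\delta)$.}
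\end{quote}
For Pauli operators the probability is at least $(\delta/2)^{2/\delta}$
(Corollary \ref{qubit}).

Our second result answers the question above for every subgroup $H\subset Sp(V)$
and every $v\in V$ (Theorem \ref{sym}). Let $\beta$ be the largest value of the
ambiguity function at $v$ among $H$-invariant states. When $H$ is commutative,
this is the largest value of $|A_\phi(v)|$ among its unit eigenvectors. Let
$\lambda$ be the largest proportion of the orbit $Hv$ that lies in one
Lagrangian subspace. Then
\begin{equation}\label{intro}
\lambda\ \le\ \beta\ \le\ 4\left(\log\frac1\lambda\right)^{-1/(2p)}.
\end{equation}
So along any sequence of dimensions, groups and vectors, $\beta\to0$ if and only
if $\lambda\to0$.

The following subsections describe the mechanism and the application to the DFT.

\subsection{The Lagrangian obstruction}

Shifts taken from a Lagrangian subspace $L$ commute and have a common fixed
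vector, whose ambiguity function is the indicator of $L$. Averaging this state
over $H$ gives the first inequality in (\ref{intro}).

The content lies in the second inequality. The usual uncertainty relations show
that a state cannot give large expectations to many operators of which no two
commute. That excludes large cliques in the graph of non-commuting pairs.
However, a graph without large cliques need not have an independent set of
positive density, and such a set is what we have to produce.

\subsection{The variational principle}

We do not look for the commuting family in the given state. We replace that
state by one which maximizes
\begin{equation*}
\sum_v\mu(v)\left(|A_\phi(v)|^2-t^2\right)_+^k,
\end{equation*}
where $\mu$ is a weight, $t$ is a threshold and $k$ is large. At a maximizer,
the shifts that pass the threshold commute \emph{exactly} (Theorem \ref{var}).

To see why, measure one of these shifts. This may erase the contribution of the
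shifts that do not commute with it. On the other hand, a positivity argument
shows that non-commuting pairs force correlations among the commuting pairs, and
the measurement turns those correlations into a gain. The gain is proportional
to the derivative of the function $(y-t^2)_+^k$ and the loss is proportional to
its value. For large $k$ the gain wins.

\subsection{The torus of the DFT}

The torus $T_\w$ has $q\pm1$ elements. We show that a very small part of it is
enough. If $n$ is prime, the eigenvectors of any subgroup of order at least
$\exp(C(\log\log q)^2)$ have auto- and cross-ambiguity at most $\delta$ at every
$v$ with $v_1^2+v_2^2\ne0$. Here $C=C(p,\delta)$. For composite $n$ one must
also avoid subfields (Corollary \ref{dft}). The conclusion fails for every
subgroup of order at most $2\log_pq$.

\subsection{Remarks}

\subsubsection{Related ideas}

Theorem \ref{var} is in the spirit of the theorem of Motzkin and Straus
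\cite{MS}, which expresses a clique number as a continuous maximum. The
quadratic functional, with $t=0$ and $k=1$, has been studied for Pauli operators
in \cite{HO,XSW}. Its maximum can exceed the size of every commuting subfamily
\cite{XSW}. Projecting onto an eigenspace of a Pauli operator with large
expectation is the basic step of the learning algorithm of \cite{CGYZ}. For one
special weight $\mu$, Theorem \ref{main} reduces to a known form of the inverse
theorem for the Gowers $U^3$ norm; see Remark \ref{u3}.

\subsubsection{What is not proved}

Our results are uniform in $n$ but not in $p$, and Example \ref{largep} shows
that Theorem \ref{main} cannot be uniform in $p$. In particular they say nothing
about a large prime field. We do not obtain a polynomial dependence on $\delta$.
We also do not settle the problem, posed in \cite{GH}, of a fast oscillator
transform for a non-split torus.

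\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{weil} fixes notation for the Heisenberg and Weil
representations. Section \ref{varsec} states the variational principle.
Section \ref{ambsec} derives the structure of the large values of an ambiguity
function. Section \ref{eigsec} applies it to eigenvectors, and to the DFT in
particular.

\item Appendix \ref{proofs} contains the proofs. Apart from standard facts, the
only outside result they use is a theorem of Green, needed for Theorem
\ref{long} and its corollary.
\end{itemize}

\section{The Weil representation}\label{weil}

\subsection{The Heisenberg representation}

On $V=\F_q\times\F_q$ put $\omega_q(v,v')=v_1v_2'-v_2v_1'$ and
$\omega=\tr\circ\,\omega_q$. Every symplectic space of dimension $2n$ over
$\F_p$ is isomorphic to $(V,\omega)$. The time-frequency shifts
\begin{equation*}
\pi(v)[f](x)=\psi\left(\tr\left(v_2x+\tfrac12v_1v_2\right)\right)f(x+v_1)
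\end{equation*}
are unitary and satisfy
\begin{equation}\label{ccr}
\pi(v)\pi(v')=\psi\left(\tfrac12\omega(v,v')\right)\pi(v+v')
=\psi(\omega(v,v'))\,\pi(v')\pi(v).
\end{equation}
Moreover $\Tr\pi(v)=0$ for $v\ne0$.

A \emph{state} is a positive semi-definite operator $\sigma$ of trace one. Its
ambiguity function is $A_\sigma(v)=\Tr(\sigma\pi(v))$. If $\sigma$ is the
projector onto a unit vector $\phi$, this is $A_\phi$.

\subsection{Lagrangian subspaces}

An $\F_p$-subspace of $V$ is \emph{isotropic} if $\omega$ vanishes on it, and
\emph{Lagrangian} if it also has dimension $n$. By (\ref{ccr}), a set of shifts
commutes exactly when the corresponding vectors lie in a common Lagrangian
subspace.

For a Lagrangian $L$, the map $l\mapsto\pi(l)$ is a representation of $L$. Hence
$\sigma_L=q^{-1}\sum_{l\in L}\pi(l)$ is an orthogonal projector. It has trace
one, and
\begin{equation}\label{lag}
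A_{\sigma_L}=1_L.
\end{equation}

\subsection{The Weil representation and the DFT}

The Weil representation \cite{W,Ge} is a unitary representation $\rho$ of
$Sp(V)=Sp(V,\omega)$ on $\HH$ such that
\begin{equation}\label{egorov}
\rho(g)\pi(v)\rho(g)^{-1}=\pi(gv).
\end{equation}
The group $SL_2(\F_q)$ is contained in $Sp(V)$. As explained in \cite{GH}, the
operator $F$ is a scalar multiple of $\rho(\w)$, where
$\w(v_1,v_2)=(v_2,-v_1)$. The centralizer of $\w$ in $SL_2(\F_q)$ is the cyclic
group
\begin{equation*}
T_\w=\{aI+b\w:\ a,b\in\F_q,\ a^2+b^2=1\}.
\end{equation*}

\section{The variational principle}\label{varsec}

\subsection{Operators that commute up to roots of unity}

Let $m\ge2$ be an integer. Let $(W_a)_{a\in J}$ be a finite family of unitary
operators on a finite-dimensional Hilbert space, such that
\begin{equation}\label{comm}
W_aW_b=\zeta_{ab}W_bW_a\qquad\text{with }\ \zeta_{ab}^m=1 .
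\end{equation}
Given weights $\mu_a\ge0$, let $\alpha(\mu)$ be the largest total weight of a
commuting subfamily. We write $y_+=\max(y,0)$.

\begin{theorem}\label{var}
Let $0<t<1$ and $k\ge20m^2t^{2-2m}$. Suppose that $\phi$ maximizes
\begin{equation*}
\Phi(\phi)=\sum_{a\in J}\mu_a\left(|\ip{W_a\phi,\phi}|^2-t^2\right)_+^k
\end{equation*}
among unit vectors. Then the operators $W_a$ with $\mu_a>0$ and
$|\ip{W_a\phi,\phi}|>t$ commute with one another. Consequently
\begin{equation*}
\max_{\|\phi\|=1}\Phi(\phi)=(1-t^2)^k\,\alpha(\mu).
\end{equation*}
\end{theorem}

The proof is in Appendix \ref{pvar}. The theorem applies to the time-frequency
shifts on any finite abelian group of exponent $m$.

\subsection{Involutions}

For Hermitian involutions a much smaller exponent works.

\begin{theorem}\label{var2}
Let $(P_a)_{a\in J}$ be Hermitian unitary operators, any two of which commute or
anticommute. Let $0<t<1$ and $k\ge1/t$. Then
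\begin{equation*}
\max_{\|\phi\|=1}\ \sum_{a\in J}\mu_a\left(|\ip{P_a\phi,\phi}|-t\right)_+^k
=(1-t)^k\,\alpha(\mu).
\end{equation*}
\end{theorem}

The proof is in Appendix \ref{pvar2}. It is short, and it is a good introduction
to the proof of Theorem \ref{var}.

\section{Large values of the ambiguity function}\label{ambsec}

\subsection{The structure theorem}

Recall the constant $\kappa_p(\delta)$ from (\ref{kappa}).

\begin{theorem}\label{main}
Let $\mu$ be a probability measure on $V$ and let $0<\delta\le1$. If some state
$\sigma$ satisfies
\begin{equation*}
\sum_{v\in V}\mu(v)|A_\sigma(v)|^2\ge\delta^2,
\end{equation*}
then $\mu(L)\ge\kappa_p(\delta)$ for some Lagrangian subspace $L$.
\end{theorem}

One consequence is that an average of shifts has small norm if and only if its
weight avoids all Lagrangian subspaces. No assumption on the size of the support
is needed.

\begin{corollary}\label{norm}
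Let $c:V\to\C$ satisfy $\sum_v|c(v)|=1$, and put $X=\sum_vc(v)\pi(v)$. If
$\|X\|\ge\delta$, then $\sum_{v\in L}|c(v)|\ge\kappa_p(\delta/2)$ for some
Lagrangian $L$. Conversely, if $c\ge0$, then $\|X\|\ge\sum_{v\in L}c(v)$ for
every Lagrangian $L$.
\end{corollary}

Both statements are proved in Appendix \ref{pmain}.

\subsection{Coverings}

By duality we obtain a description of the sets on which an ambiguity function
can be large.

\begin{corollary}\label{cover}
Let $S\subset V$ be non-empty.
\begin{enumerate}
\item If $|A_\sigma|\ge\delta$ on $S$ for some state $\sigma$, then there is a
random Lagrangian $L$ with $\Pr(v\in L)\ge\kappa_p(\delta)$ for every $v\in S$.
In particular, $S$ is covered by at most $1+\kappa_p(\delta)^{-1}\log|S|$
Lagrangians, which is $O_{p,\delta}(n)$.

\item If there is a random Lagrangian $L$ with $\Pr(v\in L)\ge\delta$ for every
$v\in S$, then $A_\sigma\ge\delta$ on $S$ for some state $\sigma$.
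\end{enumerate}
\end{corollary}

\begin{corollary}\label{qubit}
Let $\sigma$ be a state of any number of qubits, and let $S$ be the set of Pauli
operators $P$ with $|\Tr(\sigma P)|\ge\delta$. There is a random commuting
subset of $S$ which contains each element with probability at least
$(\delta/2)^{2/\delta}$. Equivalently, the anticommutation graph of $S$ has
fractional chromatic number at most $(2/\delta)^{2/\delta}$.
\end{corollary}

The proofs are in Appendix \ref{pcover}.

\subsection{Limits of the theorem}

\begin{example}[A bounded covering need not exist]
Every alternating form embeds in a symplectic one. So every finite graph is the
graph of pairs with $\omega(v,v')\ne0$ in some set $S\subset V$, for a suitable
$n$. Take the Kneser graph, whose vertices are the $r$-subsets of a set of size
$3r$, two being adjacent when disjoint. The subsets containing a random point
form an independent set, which contains each vertex with probability $1/3$. By
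Corollary \ref{cover}(2), some state has $A_\sigma\ge1/3$ on $S$. Yet $r+2$
Lagrangians are needed to cover $S$, by Lov\'asz's theorem \cite{L}.
\end{example}

\begin{example}[The constant must depend on $p$]\label{largep}
Let $n=1$ and $r=\lfloor\sqrt p\rfloor$. Let $\phi$ be the normalized indicator
of $\{0,\dots,r-1\}$. Then $|A_\phi(v)|\ge0.9\cos(\pi/5)>0.7$ for all integers
$0\le v_1,v_2\le r/10$. A line contains a proportion at most $10/r$ of these
points.
\end{example}

\begin{remark}\label{u3}
For a unit vector $\phi$, the function $\mu=q^{-1}|A_\phi|^2$ is a probability
measure, and $\sum_v\mu(v)|A_\phi(v)|^2$ is the eighth power of the Gowers $U^3$
norm of $\sqrt q\,\phi$. By Parseval's identity on $L$, we have
$\mu(L)=\sum_e|\ip{\phi,e}|^4$, where $e$ runs over an orthonormal eigenbasis of
$\pi(L)$. So Theorem \ref{main} shows that a vector with large $U^3$ norm
correlates with an eigenvector of some $\pi(L)$. This special case is known. It
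is a form of the inverse theorems of \cite{GT,S}, which rest on Freiman-type
theorems, and polynomial bounds now follow from the solution of Marton's
conjecture \cite{GGMT}; see \cite{BDH} for qubits. Those arguments use the
additive structure of this particular $\mu$. In Theorem \ref{main} the measure
is arbitrary. This is essential below, where $\mu$ is carried by an orbit.
\end{remark}

\begin{problem}
Does Theorem \ref{main} hold with $\kappa_p(\delta)$ replaced by a polynomial
in $\delta$?
\end{problem}

\section{Eigenvectors of the discrete Fourier transform}\label{eigsec}

\subsection{Arbitrary groups of symmetries}

Let $H$ be a subgroup of $Sp(V)$ and let $v\in V$. Define
\begin{equation*}
\beta(H,v)=\max_\sigma|A_\sigma(v)|,\qquad
\lambda(H,v)=\max_L\frac{\#\{h\in H:hv\in L\}}{\#H},
\end{equation*}
where $\sigma$ runs over the states commuting with $\rho(H)$ and $L$ runs over
the Lagrangian subspaces. If $H$ is commutative, every such $\sigma$ is a convex
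combination of projectors onto common eigenvectors of $\rho(H)$. In that case
$\beta(H,v)$ is attained at a common eigenvector.

\begin{theorem}\label{sym}
We have $\kappa_p(\beta(H,v))\le\lambda(H,v)\le\beta(H,v)$. In particular,
(\ref{intro}) holds whenever $\lambda(H,v)<1$.
\end{theorem}

The proof is in Appendix \ref{psym}.

\subsection{A single operator}

For a cyclic group, the Lagrangian condition can be checked on eigenvalues.

\begin{theorem}\label{long}
For every $0<\delta\le1$ there is $C=C(p,\delta)$ with the following property.
Put
\begin{equation*}
M=\left\lceil\exp\left(C(\log2n)^2\right)\right\rceil.
\end{equation*}
Let $g\in Sp(V)$ be such that $g^\ell$ has $2n$ distinct eigenvalues in
$\overline{\F}_p$ for each $1\le\ell\le M$. Let $v$ be a vector whose orbit
under $g$ does not span an isotropic subspace. Then
\begin{equation*}
|\ip{\pi(v)\phi,\phi'}|<\delta
\end{equation*}
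for all unit eigenvectors $\phi,\phi'$ of $\rho(g)$.
\end{theorem}

The proof is in Appendix \ref{plong}.

\subsection{Subgroups of the torus}

Every subgroup $H\subset T_\w$ acts by operators that commute with the DFT. If
$\w\in H$, the common eigenvectors of $\rho(H)$ are eigenvectors of the DFT.

\begin{corollary}\label{dft}
Let $n\ge2$, and let $\delta$ and $M$ be as in Theorem \ref{long}. Let
$H\subset T_\w$ be a subgroup such that
\begin{equation}\label{subfield}
\#H>M\cdot\gcd(\#H,\,p^d\pm1)
\end{equation}
for both signs and every proper divisor $d$ of $n$. Then
$|\ip{\pi(v)\phi,\phi'}|<\delta$ for all unit common eigenvectors $\phi,\phi'$
of $\rho(H)$ and all $v$ with $v_1^2+v_2^2\ne0$.
\end{corollary}

When $n$ is prime, (\ref{subfield}) holds as soon as $\#H>(p+1)M$. When
$q\equiv3\pmod4$, that is, when $T_\w$ is non-split, the condition on $v$
excludes only the origin. Some growth of $H$ with $q$ is necessary.

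\begin{proposition}\label{small}
If $H\subset T_\w$ and $\#H\le2n$, then $\beta(H,v)=1$ for some $v$ with
$v_1^2+v_2^2\ne0$.
\end{proposition}

Both statements are proved in Appendix \ref{pdft}.

\appendix

\section{Proofs}\label{proofs}

In the first two proofs, $\ip{X}$ stands for $\ip{X\phi,\phi}$, where $\phi$ is
the maximizer. We write $a\sim b$ when the operators with indices $a$ and $b$
commute, and $a\nsim b$ otherwise. Indices of weight zero are discarded.

\subsection{Proof of Theorem \ref{var2}}\label{pvar2}

Put $u(x)=(|x|-t)_+^k$. This function is convex and non-negative on
$\mathbb{R}$. Let $\phi$ maximize $\Phi(\phi)=\sum_a\mu_au(\ip{P_a\phi,\phi})$.
After changing signs of the $P_a$, we may assume that $x_a=\ip{P_a}\ge0$. Put
$S=\{a:x_a>t\}$ and $w_a=\mu_au'(x_a)$, which is positive for $a\in S$. All sums
below run over $S$.

For $a\in S$, consider the unit vector $\phi_a=(I+P_a)\phi/\sqrt{2(1+x_a)}$. If
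$b\sim a$, then
\begin{equation*}
\ip{P_b\phi_a,\phi_a}=x_b+\frac{\ip{P_aP_b}-x_ax_b}{1+x_a}.
\end{equation*}
We bound $\Phi(\phi_a)$ from below, using convexity for the indices $b\in S$
with $b\sim a$, and $u\ge0$ for all other indices. Since $\phi$ is a maximizer,
\begin{equation}\label{q1}
0\ge\sum_{b\sim a}w_b\left(\ip{P_aP_b}-x_ax_b\right)
-(1+x_a)\sum_{b\nsim a}\mu_bu(x_b).
\end{equation}
Let $X=\sum_aw_aP_a$. Anticommuting pairs cancel in $X^2$, so
\begin{equation*}
\sum_{a\sim b}w_aw_b\ip{P_aP_b}=\ip{X^2}\ge\ip{X}^2=\sum_{a,b}w_aw_bx_ax_b .
\end{equation*}
Multiplying (\ref{q1}) by $w_a$ and summing over $a$ therefore gives
\begin{equation}\label{q2}
0\ge\sum_{a\nsim b}w_a\left(w_bx_ax_b-(1+x_a)\mu_bu(x_b)\right).
\end{equation}
Now $\mu_bu(x_b)=w_b(x_b-t)/k\le(1-t)w_bx_b/k$ and $1+x_a<(1+t)x_a/t$. Since
$kt\ge1>1-t^2$, every term in (\ref{q2}) is positive. Hence there are no terms,
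and $S$ is a commuting family.

It follows that $\Phi(\phi)\le(1-t)^k\alpha(\mu)$. The reverse inequality
follows by evaluating $\Phi$ at a common eigenvector of a commuting family of
weight $\alpha(\mu)$. \qed

\subsection{Proof of Theorem \ref{var}}\label{pvar}

The formula for the maximum follows from the first assertion, exactly as in the
last paragraph. We prove the first assertion.

Replace each $W_a$ by the two operators $W_a$ and $W_a^*$, each with weight
$\mu_a/2$. This preserves (\ref{comm}) and does not change $\Phi$. So we may
assume that $J$ has an involution $a\mapsto\bar a$ without fixed points, such
that $W_{\bar a}=W_a^*$ and $\mu_{\bar a}=\mu_a$. Multiplying $W_a$ and
$W_{\bar a}$ by conjugate scalars of modulus one, we may also assume that
$x_a=\ip{W_a}\ge0$. Then $x_{\bar a}=x_a$.

Put $u(y)=(y-t^2)_+^k$ and $S=\{a:x_a>t\}$. All sums below run over $S$. For
$a,b\in S$ define
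\begin{equation*}
\nu_a=\mu_a\,u'(x_a^2)\,x_a^2>0,\qquad
\eta(a,b)=\frac{\ip{W_a^*W_b}}{x_ax_b}-1 .
\end{equation*}
Note that $|1+\eta(a,b)|\le t^{-2}$. With $D=m\,t^{4-2m}$, set
\begin{equation*}
\mathcal{N}=\sum_{a\nsim b}\nu_a\nu_b,\qquad
\mathcal{Q}=\sum_{a\sim b}\nu_a\nu_b
\left(\re\eta(a,b)+D|\eta(a,b)|^2\right).
\end{equation*}
The first lemma says that non-commuting pairs force correlations among commuting
pairs. The second says that a maximizer cannot have such correlations.

\begin{lemma}\label{pos}
We have $\mathcal{N}\le(m-1)\mathcal{Q}$.
\end{lemma}

\begin{lemma}\label{opt}
We have $\mathcal{Q}\le\dfrac{20D}{kt^2}\,\mathcal{N}$.
\end{lemma}

Together they give
\begin{equation*}
\mathcal{N}\le\frac{20m(m-1)t^{2-2m}}{k}\,\mathcal{N}
\le\frac{m-1}{m}\,\mathcal{N}.
\end{equation*}
So $\mathcal{N}=0$. Since every $\nu_a$ is positive, $S$ is a commuting family.
\qed

\subsubsection{Proof of Lemma \ref{pos}}

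Consider the two kernels on $S\times S$
\begin{equation*}
K(a,b)=\ip{W_a^*W_b},\qquad K'(a,b)=\ip{W_bW_a^*}.
\end{equation*}
With $\xi_a=W_a\phi-x_a\phi$ and $\xi_a'=W_a^*\phi-x_a\phi$, we have
\begin{equation*}
K(a,b)=x_ax_b+\ip{\xi_b,\xi_a},\qquad K'(a,b)=x_ax_b+\ip{\xi_a',\xi_b'}.
\end{equation*}
Thus each kernel is the sum of $x_ax_b$ and a positive semi-definite kernel.
Expand the entrywise product $K^{m-1-j}K'^{\,j}$, where $0\le j<m$. By the Schur
product theorem, it is the sum of $(x_ax_b)^{m-1}$ and a positive semi-definite
kernel. Testing against the real vector $(\nu_a/x_a^{m-1})_{a\in S}$ gives
\begin{equation}\label{schur}
\sum_{a,b}\nu_a\nu_b\,\frac{K(a,b)^{m-1-j}K'(a,b)^{j}}{(x_ax_b)^{m-1}}
\ \ge\ \sum_{a,b}\nu_a\nu_b .
\end{equation}
By (\ref{comm}), $K'(a,b)=\zeta K(a,b)$, where $\zeta$ is an $m$-th root of
unity that equals $1$ exactly when $a\sim b$. Averaging (\ref{schur}) over $j$
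therefore removes all non-commuting pairs from the left-hand side. We obtain
\begin{equation}\label{powers}
\sum_{a\sim b}\nu_a\nu_b\,\re\left((1+\eta(a,b))^{m-1}-1\right)\ge\mathcal{N}.
\end{equation}

If $|1+\eta|\le t^{-2}$, the segment from $1$ to $1+\eta$ lies in the disc of
radius $t^{-2}$. Taylor's formula then gives
\begin{equation*}
\left|(1+\eta)^{m-1}-1-(m-1)\eta\right|
\le\frac{(m-1)(m-2)}{2}\,t^{6-2m}|\eta|^2\le(m-1)D|\eta|^2 .
\end{equation*}
So the left-hand side of (\ref{powers}) is at most $(m-1)\mathcal{Q}$. \qed

\subsubsection{Proof of Lemma \ref{opt}}

Fix $a\in S$. For $\tau\in\C$ with $|\tau|=1/4$, the operator
$B_\tau=I+\tau W_a+\bar\tau W_a^*$ is positive. Put
\begin{equation*}
n_\tau=\ip{B_\tau}=1+2x_a\re\tau\in\left[\tfrac12,\tfrac32\right],\qquad
\phi_\tau=n_\tau^{-1/2}B_\tau^{1/2}\phi .
\end{equation*}
Then $\phi_\tau$ is a unit vector. We compare $\Phi(\phi_\tau)$ with
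$\Phi(\phi)$ term by term.

\begin{itemize}
\item If $b\notin S$, the term of index $b$ vanishes at $\phi$, so it cannot
decrease.

\item If $b\in S$ and $b\nsim a$, the term decreases by at most its value. This
value is $\mu_bu(x_b^2)\le\nu_b/k$, because $u(y)\le yu'(y)/k$.

\item If $b\in S$ and $b\sim a$, then $W_b$ commutes with $B_\tau^{1/2}$. Hence
\begin{equation*}
\ip{W_b\phi_\tau,\phi_\tau}=\frac{\ip{B_\tau W_b}}{n_\tau}
=x_b\left(1+\frac{x_ad_\tau(b)}{n_\tau}\right),
\end{equation*}
where $d_\tau(b)=\tau\,\eta(\bar a,b)+\bar\tau\,\eta(a,b)$. By convexity of $u$,
the term changes by at least
\begin{equation*}
\nu_b\left(\frac{2x_a\re d_\tau(b)}{n_\tau}
+\frac{x_a^2|d_\tau(b)|^2}{n_\tau^2}\right).
\end{equation*}
\end{itemize}

Since $\Phi(\phi_\tau)\le\Phi(\phi)$, multiplying by $n_\tau$ and using
$1/n_\tau\ge1/2$ gives
\begin{equation}\label{move}
\sum_{b\sim a}\nu_b\left(2x_a\re d_\tau(b)+\tfrac12x_a^2|d_\tau(b)|^2\right)
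\le\frac{n_\tau}{k}\sum_{b\nsim a}\nu_b .
\end{equation}

Let $\gamma=x_a/(8D)$, so that $0<\gamma<1$. Add the inequalities (\ref{move})
for $\tau=\frac14,-\frac14,\frac i4,-\frac i4$, with the respective weights
$c_\tau=1+\gamma,\ 1-\gamma,\ 1,\ 1$. Writing $\eta_1=\eta(a,b)$ and
$\eta_2=\eta(\bar a,b)$, we have
\begin{gather*}
\sum_\tau c_\tau d_\tau(b)=\frac\gamma2(\eta_1+\eta_2),\qquad
\sum_\tau c_\tau|d_\tau(b)|^2=\frac{|\eta_1|^2+|\eta_2|^2}{4},\\
\sum_\tau c_\tau n_\tau=4+\gamma x_a\le5 .
\end{gather*}
The result is
\begin{equation*}
\frac{x_a^2}{8D}\sum_{b\sim a}\nu_b\sum_{a'\in\{a,\bar a\}}
\left(\re\eta(a',b)+D|\eta(a',b)|^2\right)\le\frac5k\sum_{b\nsim a}\nu_b .
\end{equation*}
Multiply by $8D\nu_a/x_a^2$, use $x_a>t$ on the right-hand side, and sum over
$a\in S$. Since $\nu_{\bar a}=\nu_a$, and $b\sim a$ is equivalent to
$b\sim\bar a$, the left-hand side becomes $2\mathcal{Q}$. The right-hand side is
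at most $40D\mathcal{N}/(kt^2)$. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{norm}}\label{pmain}

The expression $\sum_v\mu(v)|A_\sigma(v)|^2$ is convex in $\sigma$. So the
hypothesis of the theorem also holds for some unit vector $\phi$. By
(\ref{ccr}), the family $(\pi(v))_{v\in V}$ satisfies (\ref{comm}) with $m=p$,
and $\alpha(\mu)=\max_L\mu(L)$.

Take $t^2=\delta^2/2$ and $k=20p^2t^{2-2p}$. The function $y\mapsto(y-t^2)_+^k$
is convex and non-decreasing. Theorem \ref{var} and Jensen's inequality give
\begin{equation*}
\alpha(\mu)\ge\sum_v\mu(v)\left(|A_\phi(v)|^2-t^2\right)_+^k
\ge(\delta^2-t^2)^k=\kappa_p(\delta).
\end{equation*}
This proves the theorem.

For the corollary, recall that the numerical radius of an operator is at least
half its norm. So there is a unit vector $\phi$ with
$|\ip{X\phi,\phi}|\ge\delta/2$. By the Cauchy--Schwarz inequality,
$\sum_v|c(v)||A_\phi(v)|^2\ge\delta^2/4$, and the theorem applies to $\mu=|c|$.
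For the converse, (\ref{lag}) gives $\Tr(\sigma_LX)=\sum_{v\in L}c(v)$. \qed

\subsection{Proofs of Corollaries \ref{cover} and \ref{qubit}}\label{pcover}

Write $\kappa=\kappa_p(\delta)$. Under the hypothesis of Corollary
\ref{cover}(1), Theorem \ref{main} shows that every probability measure on $S$
gives mass at least $\kappa$ to some Lagrangian. Apply the minimax theorem to
the finite matrix $(1_L(v))_{v,L}$. It yields a distribution on Lagrangians with
$\Pr(v\in L)\ge\kappa$ for all $v\in S$. After $r$ independent samples from it,
the expected number of uncovered points is at most $|S|e^{-\kappa r}$. This is
less than $1$ when $r>\kappa^{-1}\log|S|$.

For part (2), let $\sigma$ be the expectation of $\sigma_L$. By (\ref{lag}),
$A_\sigma(v)=\Pr(v\in L)$.

For Corollary \ref{qubit}, take $t=\delta/2$ and $k=2/\delta$, and let $\mu$ be
any probability measure on $S$. Then
\begin{equation*}
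\sum_P\mu(P)\left(|\Tr(\sigma P)|-t\right)_+^k\ge(\delta/2)^{2/\delta}.
\end{equation*}
By convexity, the same inequality holds for some pure state. Theorem \ref{var2}
gives $\alpha(\mu)\ge(\delta/2)^{2/\delta}$, and the minimax theorem finishes
the proof as before. \qed

\subsection{Proof of Theorem \ref{sym}}\label{psym}

Write $\beta=\beta(H,v)$ and $\lambda=\lambda(H,v)$. For a Lagrangian $L$, the
state
\begin{equation*}
\sigma=\frac1{\#H}\sum_{h\in H}\rho(h)^{-1}\sigma_L\rho(h)
\end{equation*}
commutes with $\rho(H)$. By (\ref{egorov}) and (\ref{lag}), $A_\sigma(v)$ is the
proportion of $h$ with $hv\in L$. Hence $\beta\ge\lambda>0$.

Now let $\sigma$ be an invariant state with $|A_\sigma(v)|=\beta$. By
(\ref{egorov}), $|A_\sigma|=\beta$ on the whole orbit $Hv$. Theorem \ref{main},
applied to the uniform measure on this orbit, gives $\lambda\ge\kappa_p(\beta)$.

Finally put $y=2/\beta^2$. Then
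\begin{equation*}
\log(1/\lambda)\le20p^2y^{p-1}\log y\le20p^2y^p .
\end{equation*}
This gives (\ref{intro}), since $\sqrt2\,(20p^2)^{1/(2p)}<4$ for $p\ge3$. \qed

\subsection{Proof of Theorem \ref{long}}\label{plong}

We use the following consequence of Green's theorem on progressions in sumsets
\cite{Gr}; see also \cite{CLS}.

\begin{quote}
\emph{For every $\kappa>0$ there are $c>0$ and $M_0$ such that, if $M\ge M_0$
and $S\subset\{1,\dots,M\}$ has at least $\kappa M$ elements, then $S-S$
contains an arithmetic progression of length at least $\exp(c\sqrt{\log M})$.}
\end{quote}

Take $\kappa=\kappa_p(\delta/2)$. Choose $C$ so large that, for all $n\ge1$, we
have $M\ge M_0$ and $\exp(c\sqrt{\log M})\ge2n+1$.

Suppose that $|\ip{\pi(v)\phi,\phi'}|\ge\delta$. By (\ref{egorov}), the same
holds with $g^sv$ in place of $v$, for every integer $s$. So there are scalars
$e_s$ of modulus one for which the operator
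$X=M^{-1}\sum_{s=1}^Me_s\pi(g^sv)$ has norm at least $\delta$. As in Appendix
\ref{pmain}, there is then a unit vector $f$ with
\begin{equation*}
\frac1M\sum_{s=1}^M|A_f(g^sv)|^2\ge\frac{\delta^2}{4}.
\end{equation*}
Apply Theorem \ref{main} to the image of the uniform measure on $\{1,\dots,M\}$
under $s\mapsto g^sv$. We get a set $S$ of at least $\kappa M$ values of $s$ for
which the vectors $g^sv$ lie in one Lagrangian.

Put $x(s)=\omega(v,g^sv)$. Since $\omega(g^sv,g^{s'}v)=x(s'-s)$, the sequence
$x$ vanishes on $S-S$. Therefore it vanishes on a progression $s_0+j\ell$,
$0\le j\le2n$. Its difference satisfies $1\le\ell\le M$, because the progression
has at least three terms and lies in $(-M,M)$.

Let $\theta_1,\dots,\theta_{2n}$ be the eigenvalues of $g$. They are distinct,
so $x(s)=\sum_ic_i\theta_i^s$ with $c_i\in\overline{\F}_p$. Thus
\begin{equation*}
\sum_{i=1}^{2n}c_i\theta_i^{s_0}\,(\theta_i^{\ell})^j=0\qquad(0\le j<2n).
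\end{equation*}
The $\theta_i^\ell$ are distinct by hypothesis, so this Vandermonde system forces
all $c_i$ to vanish. Then $x$ is identically zero, and the orbit of $v$ spans an
isotropic subspace. This is a contradiction. \qed

\subsection{Proofs of Corollary \ref{dft} and Proposition \ref{small}}
\label{pdft}

For $h=a_hI+b_h\w\in T_\w$, a direct calculation gives
\begin{equation}\label{form}
\omega_q(v,hv)=-b_h\,(v_1^2+v_2^2).
\end{equation}

We first prove the corollary. Let $g$ generate $H$. By (\ref{subfield}),
$g\ne\pm I$. So $b_g\ne0$, and $g$ has distinct eigenvalues
$\theta^{\pm1}\in\F_{q^2}$ as an $\F_q$-linear map, both of order $\#H$. As an
$\F_p$-linear map, its eigenvalues are $\theta^{\pm p^i}$ for $0\le i<n$.

Suppose that two of them have the same $\ell$-th power, where $1\le\ell\le M$,
and put $z=\theta^\ell$. Then either $z^2=1$, or $z^{p^i}=z^{\pm1}$ for some
$0<i<n$. In both cases the element $z+z^{-1}$ of $\F_q$ lies in a proper
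subfield $\F_{p^d}$. Hence $z^{p^d}=z^{\pm1}$, and the order of $z$ divides
$\gcd(\#H,p^d\mp1)$. That order is at least $\#H/\ell$, which contradicts
(\ref{subfield}). So $g$ satisfies the hypothesis of Theorem \ref{long}.

The sequence $\omega_q(v,g^sv)$ is a linear combination of $\theta^s$ and
$\theta^{-s}$ that vanishes at $s=0$. So it equals $c(\theta^s-\theta^{-s})$,
and $c\ne0$ by (\ref{form}). Therefore
\begin{equation*}
\omega(v,g^sv)=\sum_{i=0}^{n-1}c^{p^i}
\left(\theta^{sp^i}-\theta^{-sp^i}\right).
\end{equation*}
The $2n$ bases are distinct, so this sequence is not identically zero. The orbit
of $v$ is thus not isotropic, and Theorem \ref{long} applies.

For the proposition, note that $b_{h^{-1}}=-b_h$ and $b_I=0$. So the elements
$b_h$, $h\in H$, span an $\F_p$-subspace of $\F_q$ of dimension at most
$(\#H-1)/2<n$. Choose $c\ne0$ in $\F_q$ with $\tr(cb_h)=0$ for all $h\in H$.
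Every element of $\F_q$ is a sum of two squares, so we can choose $v$ with
$v_1^2+v_2^2=c$. By (\ref{form}), the orbit $Hv$ spans an isotropic subspace.
Hence $\lambda(H,v)=1$, and $\beta(H,v)=1$ by Theorem \ref{sym}. \qed

\begin{thebibliography}{99}

\bibitem{BDH} Bao Z., van Dordrecht P. and Helsen J., Tolerant testing of
stabilizer states with a polynomial gap via a generalized uncertainty relation.
\textit{Proc. 57th ACM Symposium on Theory of Computing} (2025).

\bibitem{B} Bourgain J., A remark on quantum ergodicity for CAT maps.
\textit{Geometric Aspects of Functional Analysis, Lecture Notes in Math.}
\textbf{1910} (2007), 89--98.

\bibitem{CGYZ} Chen S., Gong W., Ye Q. and Zhang Z., Stabilizer bootstrapping:
a recipe for efficient agnostic tomography and magic estimation.
\textit{Proc. 57th ACM Symposium on Theory of Computing} (2025).

\bibitem{CLS} Croot E., \L aba I. and Sisask O., Arithmetic progressions in
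sumsets and $L^p$-almost-periodicity. \textit{Combin. Probab. Comput.}
\textbf{22} (2013), 351--365.

\bibitem{Ge} G\'erardin P., Weil representations associated to finite fields.
\textit{J. Algebra} \textbf{46} (1977), 54--101.

\bibitem{GGMT} Gowers W.T., Green B., Manners F. and Tao T., On a conjecture of
Marton. \textit{Ann. of Math.} \textbf{201} (2025), 515--549; and Marton's
conjecture in abelian groups with bounded torsion, \textit{arXiv:2404.02244}.

\bibitem{Gr} Green B., Arithmetic progressions in sumsets. \textit{Geom. Funct.
Anal.} \textbf{12} (2002), 584--597.

\bibitem{GT} Green B. and Tao T., An inverse theorem for the Gowers $U^3(G)$
norm. \textit{Proc. Edinb. Math. Soc.} \textbf{51} (2008), 73--153.

\bibitem{G} Gr\"unbaum F.A., The eigenvectors of the discrete Fourier
transform. \textit{J. Math. Anal. Appl.} \textbf{88} (1982), 355--363.

\bibitem{GH} Gurevich S. and Hadani R., On the diagonalization of the discrete
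Fourier transform. \textit{arXiv:0808.3281} (2008).

\bibitem{GHS} Gurevich S., Hadani R. and Sochen N., The finite harmonic
oscillator and its applications to sequences, communication and radar.
\textit{IEEE Trans. Inform. Theory} \textbf{54} (2008), 4239--4253.

\bibitem{HO} Hastings M.B. and O'Donnell R., Optimizing strongly interacting
fermionic Hamiltonians. \textit{Proc. 54th ACM Symposium on Theory of
Computing} (2022).

\bibitem{K} Kelmer D., Arithmetic quantum unique ergodicity for symplectic
linear maps of the multidimensional torus. \textit{Ann. of Math.} \textbf{171}
(2010), 815--879.

\bibitem{KGKB} King R., Gosset D., Kothari R. and Babbush R., Triply efficient
shadow tomography. \textit{PRX Quantum} \textbf{6} (2025), 010336.

\bibitem{KORS} Kurlberg P., Ostafe A., Rudnick Z. and Shparlinski I.E., On
quantum ergodicity for higher dimensional cat maps. \textit{arXiv:2411.05997}
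(2024).

\bibitem{KR} Kurlberg P. and Rudnick Z., On quantum ergodicity for linear maps
of the torus. \textit{Comm. Math. Phys.} \textbf{222} (2001), 201--227.

\bibitem{L} Lov\'asz L., Kneser's conjecture, chromatic number, and homotopy.
\textit{J. Combin. Theory Ser. A} \textbf{25} (1978), 319--324.

\bibitem{MS} Motzkin T.S. and Straus E.G., Maxima for graphs and a new proof of
a theorem of Tur\'an. \textit{Canad. J. Math.} \textbf{17} (1965), 533--540.

\bibitem{S} Samorodnitsky A., Low-degree tests at large distances.
\textit{Proc. 39th ACM Symposium on Theory of Computing} (2007).

\bibitem{W} Weil A., Sur certains groupes d'op\'erateurs unitaires.
\textit{Acta Math.} \textbf{111} (1964), 143--211.

\bibitem{XSW} Xu Z.-P., Schwonnek R. and Winter A., Bounding the joint
numerical range of Pauli strings by graph parameters. \textit{PRX Quantum}
\textbf{5} (2024), 020318.

\end{thebibliography}
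\end{document}
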